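\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kbar}{\overline{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
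\DeclareMathOperator{\bary}{bar}

\title{Diophantine Approximation on Surfaces\\ with an Exceptional Set Independent of $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that, up to finitely many points, the exceptional set in the Diophantine approximation inequality of Huang-Levin-Xiao on surfaces is independent of $\eps$, and for an ample divisor we determine it exactly. This is the analogue of Vojta's refinement of the Subspace Theorem. It holds for a larger class of inequalities, attached to arbitrary closed subschemes, which includes the Ru-Vojta inequality on surfaces. We also extend the Huang-Levin-Xiao inequality to all regular chains in any dimension and, with a sharp correction, to arbitrary pairs of closed subschemes. The main step is a finiteness theorem for rational curves having two branches of high contact with a fixed divisor.
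\end{abstract}

\section{Introduction}

In the original form of the Subspace Theorem of Schmidt and Schlickewei, the exceptional subspaces depend on all of the data. Vojta \cite{Voj89} discovered that, if finitely many points are disregarded, they depend only on the hyperplanes being approximated.

\begin{theorem}[Schmidt, Schlickewei, Vojta]\label{thm:vojta}
Let $H_1,\ldots,H_q\subset\bP^n$ be hyperplanes in general position over a number field $K$. There is a finite union $Z$ of proper linear subspaces such that, for every finite extension $K'/K$, every finite set $S$ of places of $K'$, and every $\eps>0$,
\[
\sum_{v\in S}\sum_{i=1}^q\lambda_{H_i,v}(P)<(n+1+\eps)h(P)
\]
for all but finitely many $P\in\bP^n(K')\setminus Z$.
\end{theorem}

The inequality itself has been extended to hypersurfaces by Corvaja and Zannier \cite{CZ04a} and Evertse and Ferretti \cite{EF08}, to properly intersecting divisors by Ru and Vojta \cite{RV20}, and to closed subschemes in \cite{HL21,RW22,Voj23}. The coefficients in the Ru-Vojta inequality are the beta constants
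\[
\beta(A,Y)=\liminf_{m\to\infty}\frac{\sum_{j\geq1}h^0(\cO(mA)\otimes\cI_Y^j)}{m\,h^0(mA)},
\]
where $A$ is a big Cartier divisor on a projective variety $X$ and $Y$ is a closed subscheme with ideal sheaf $\cI_Y$. Throughout, the closed subschemes being approximated are nonempty and different from $X$.

A chain $Y_1\supset\cdots\supset Y_r$ is \emph{regular} if, for each $i$ and at each point of $Y_i$, there is a regular sequence $f_1,\ldots,f_i$ such that $(f_1,\ldots,f_j)$ is the ideal of $Y_j$ for all $j\leq i$. Huang, Levin, and Xiao refined the Ru-Vojta inequality on surfaces as follows.

\begin{theorem}[Huang-Levin-Xiao {\cite[Theorem 1.4]{HLX}}]\label{thm:HLX}
Let $A$ be a big Cartier divisor on a projective surface $X$ over a number field $K$, and let $D_v\supset Y_v$ be a regular chain for each $v$ in a finite set $S$ of places of $K$. For every $\eps>0$ there is a proper closed subset $Z\subset X$ such that all $P\in X(K)\setminus Z$ satisfy
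\[
\sum_{v\in S}\Big(\beta(A,D_v)\lambda_{D_v,v}(P)+\big(\beta(A,Y_v)-\beta(A,D_v)\big)\lambda_{Y_v,v}(P)\Big)<(1+\eps)h_A(P).
\]
\end{theorem}

Wang and Xiao \cite{WX25,WX26} gave a version in dimension $n$, for $n-1$ properly intersecting divisors and a zero-dimensional subscheme of their intersection.

The proofs of these inequalities apply the Subspace Theorem to $|mA|$, with $m\to\infty$ as $\eps\to0$. Vojta's refinement then makes $Z$ independent of the field and of $S$, up to finite sets, but it does not make $Z$ independent of $\eps$. The union of the exceptional sets over all $\eps>0$ could therefore contain infinitely many curves. For the inequality in Vojta's conjecture this does happen, already on surfaces (see \cite{Lev12}). We prove that it does not happen in Theorem \ref{thm:HLX}, nor in a larger class of inequalities which we now describe.

By a \emph{valuation} on $X$ we mean a real valuation $w$ of $\kbar(X)$ that is trivial on $\kbar$. It is evaluated on sections and on closed subschemes by means of local equations at its center. Put
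\[
\beta(A,w)=\liminf_{m\to\infty}\frac{\int_0^\infty\dim\{s\in H^0(X_{\kbar},mA): w(s)\geq x\}\,dx}{m\,h^0(mA)}.
\]
This is the expected vanishing order used in K-stability \cite{BJ20}.

\begin{definition}
Let $Y_1,\ldots,Y_q$ be arbitrary closed subschemes of $X$. A Lipschitz function $\psi:\bR^q\to\bR$, positively homogeneous of degree one, is \emph{admissible} if
\[
\psi\big(w(Y_1),\ldots,w(Y_q)\big)\leq\beta(A,w)\qquad\text{for every valuation }w.
\]
If $C\subset X_{\kbar}$ is an irreducible curve contained in no $Y_i$ and $p$ is a point of its normalization, put $\psi(p)=\psi(\ord_pY_1,\ldots,\ord_pY_q)$. We call $C$ \emph{exceptional} for $\psi$ if it is rational and its normalization has points $p\neq p'$ with
\[
\psi(p)+\psi(p')>A\cdot C.
\]
\end{definition}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X$ be a projective variety, $A$ a big Cartier divisor, and $Y_1,\ldots,Y_q$ closed subschemes, all defined over a number field $K$. Let $\psi$ be admissible. For a finite extension $K'/K$, a finite set $S$ of places of $K'$, and $\eps>0$, consider the inequality
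\begin{equation}\label{eq:main}
\sum_{v\in S}\psi\big(\lambda_{Y_1,v}(P),\ldots,\lambda_{Y_q,v}(P)\big)<(1+\eps)h_A(P),\qquad P\in X(K').
\end{equation}
\begin{enumerate}
\item[(a)] For each $K'$, $S$, and $\eps$, it holds outside a proper closed subset of $X$.
\item[(b)] Suppose that $X$ is a surface. Then only finitely many curves are exceptional for $\psi$. Let $Z_\psi$ be the union of these curves, the supports of the $Y_i$, and the finitely many curves with $A\cdot C\leq0$. For all $K'$, $S$, and $\eps$, the inequality holds for all but finitely many $P\in X(K')\setminus Z_\psi$.
\item[(c)] Every exceptional curve contains infinitely many points violating the inequality, for suitable $K'$, $S$, and $\eps$. Thus, if $A$ is ample, $Z_\psi$ is the smallest closed set that contains the $Y_i$ and has the property in \textup{(b)}.
\end{enumerate}
\end{theorem}

The next result supplies admissible functions in every dimension.

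\begin{theorem}\label{thm:adm}
Let $A$ be a big Cartier divisor on a projective variety $X$.
\begin{enumerate}
\item[(i)] For every regular chain $Y_1\supset\cdots\supset Y_r$, the function
\[
\beta(A,Y_1)y_1+\sum_{i=2}^r\big(\beta(A,Y_i)-\beta(A,Y_{i-1})\big)y_i
\]
is admissible.
\item[(ii)] Let $Y_1,Y_2$ be arbitrary closed subschemes, and let $E_1,E_2$ be their pullbacks to the normalized blowup of $\cI_{Y_1}\cI_{Y_2}$. Let $\theta$ be the maximum of $\ord_\Gamma E_1/\ord_\Gamma E_2$ over the components $\Gamma$ of $E_2$. Then the function
\[
\beta(A,Y_1)y_1+\big(\beta(A,Y_2)-\theta\beta(A,Y_1)\big)y_2
\]
is admissible. For a regular chain $Y_1\supset Y_2$ on a surface, $\theta=1$.
\end{enumerate}
\end{theorem}

The maximum of finitely many admissible functions is admissible for the combined list of subschemes, so the chains may vary with $v$. Hence Theorem \ref{thm:HLX} holds, up to finitely many points, with one explicit exceptional set for all $\eps$. Part (i) contains the inequality of Wang and Xiao (Remark \ref{rem:WX}), and it also applies to chains which are not cut out by global divisors, such as any flag of nonsingular subvarieties of codimensions $1,\ldots,r$ in a nonsingular variety. Part (ii) removes the regularity hypothesis from Theorem \ref{thm:HLX}. The factor $\theta$ cannot be lowered in general (Example \ref{ex:theta}), while nonlinear admissible functions can improve the inequality even for regular chains (Example \ref{ex:conic}).

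To our knowledge, independence of $\eps$ is new already for the inequality of Corvaja-Zannier and Evertse-Ferretti in the plane.

\begin{corollary}\label{cor:plane}
Let $D_1,\ldots,D_q\subset\bP^2$ be curves in general position over a number field $K$, of degrees $d_1,\ldots,d_q$. There is a finite union of curves $Z$ such that, for all $K'$, $S$, and $\eps$ as above,
\[
\sum_{v\in S}\sum_{i=1}^q\frac{\lambda_{D_i,v}(P)}{d_i}<(3+\eps)h(P)
\]
for all but finitely many $P\in\bP^2(K')\setminus Z$.
\end{corollary}

In Nevanlinna theory we obtain the corresponding strengthening of \cite[Theorem 1.7]{HLX}.

\begin{theorem}\label{thm:nev}
Let $A$ be a big Cartier divisor on a complex projective surface $X$, and let $\psi$ be admissible for $Y_1,\ldots,Y_q$. For every nonconstant holomorphic map $f:\bC\to X$ with image not contained in the proper closed set $Z_\psi$, and every $\eps>0$,
\[
\int_0^{2\pi}\psi\big(\lambda_{Y_1}(f(re^{i\varphi})),\ldots,\lambda_{Y_q}(f(re^{i\varphi}))\big)\frac{d\varphi}{2\pi}<(1+\eps)T_{f,A}(r)
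\]
for all $r$ outside a set of finite measure.
\end{theorem}

Theorem \ref{thm:main}(a) and Theorem \ref{thm:adm} are obtained from the filtration method of Corvaja-Zannier \cite{CZ04b}, Autissier \cite{Aut11}, and Ru-Vojta \cite{RV20}. Links between that method and invariants from K-stability have been studied by Grieve; see \cite{Gri}. Most of our work goes into Theorem \ref{thm:main}(b). An infinite sequence of exceptional curves would converge to a nef class together with two valuations. We show that this class is isotropic once the two valuations are extracted. This allows us to use Bogomolov's method of symmetric differentials \cite{Bog77}, twisted by the isotropic class in the way Vojta \cite{Voj91} twisted by a fiber. The limit is then shown to come from one or two pencils of rational curves. Their members yield a fixed divisor containing all but finitely many of the curves, which is absurd. The argument gives no bound for the degrees of the exceptional curves, and we do not know whether independence of $\eps$ persists in dimension at least three.

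Section \ref{sec:back} collects the results that we quote. Section \ref{sec:beta} treats beta constants and proves Theorem \ref{thm:adm}. The finiteness theorem for rational curves occupies Section \ref{sec:curves}. The Main Theorem is deduced in Section \ref{sec:main}, and Section \ref{sec:ex} contains examples.

\section{Background}\label{sec:back}

Varieties are geometrically integral, and $\bN$ includes $0$.

\subsection{Heights and Approximation Theorems}

We use Silverman's local heights $\lambda_{Y,v}$ for closed subschemes \cite{Sil87}. Up to bounded functions they are nonnegative, additive, monotone, and functorial, and $\lambda_{Y\cap Y',v}=\min\{\lambda_{Y,v},\lambda_{Y',v}\}$. They are normalized so that global heights do not depend on the field, and $m_{Y,S}=\sum_{v\in S}\lambda_{Y,v}$. Since $\psi$ is Lipschitz and homogeneous, the left side of \eqref{eq:main} changes only by $O(1)$ if we change the local heights, or if we extend the field and replace $S$ by the places above it.

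\begin{theorem}[Subspace Theorem; see {\cite[Theorem 2.10]{RV20}}]\label{thm:sub}
Let $L$ be a Cartier divisor with $h^0(L)>0$ on a projective variety $X$ over $K$. Let each of $G_1,\ldots,G_l$ be the sum of the divisors of the members of a basis of $H^0(X,L)$. For finite $S$ and $\eta>0$,
\[
\sum_{v\in S}\max_j\lambda_{G_j,v}(P)\leq(h^0(L)+\eta)h_L(P)+O(1)
\]
for all $P\in X(K)$ outside a proper closed subset.
\end{theorem}

\begin{theorem}[Roth, Siegel, Mahler; see {\cite[Chapter 7]{Ser}}]\label{thm:roth}
Let $C$ be a nonsingular projective curve over $K$, let $p_1,\ldots,p_r\in C(K)$ be distinct, and let $h$ be the height of a divisor of degree one. For finite $S$ and $\eta>0$,
\[
\sum_jm_{p_j,S}(P)\leq(c+\eta)h(P)+O(1)
\]
on $C(K)\setminus\{p_1,\ldots,p_r\}$, where $c=2$ if $C$ has genus zero and $c=0$ otherwise.
\end{theorem}

We also use the Filtration Lemma \cite[Lemma 3.2]{CZ04b}: given two filtrations of a finite-dimensional vector space, there is a basis \emph{adapted} to both, that is, containing a basis of every member of either filtration.

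\subsection{Monomial Valuations and Okounkov Bodies}

Let $X$ be nonsingular and projective of dimension $n$, over an algebraically closed field of characteristic zero. Fix local parameters $z_1,\ldots,z_n$ at a point $Q$, and let $t\in\bR^n_{\geq0}$. For a nonzero function $f=\sum c_\alpha z^\alpha$, put
\[
w_t(f)=\min\{\langle t,\alpha\rangle:c_\alpha\neq0\}.
\]
Let $\nu(f)\in\bN^n$ be the lexicographically least exponent attaining this minimum. Both $w_t$ and $\nu$ extend linearly to $\bR$-divisors. If $A$ is big, the set
\[
\{\nu(s)/m:0\neq s\in H^0(X,mA)\}
\]
has $h^0(mA)$ elements. These sets lie in a compact convex set $\Delta\subset\bR^n_{\geq0}$ with nonempty interior, and they become equidistributed in it as $m\to\infty$ \cite{LM09,KK12,Bou14}. We call $\Delta$ the \emph{Okounkov body} of $A$ for $\nu$, and write $\bary(\Delta)$ for its barycenter.

A \emph{boundary} is a reduced simple normal crossings divisor $B=\sum B_j$ such that all nonempty intersections of components are irreducible. The last condition can be achieved by blowing up strata. Let $\Sigma$ be the set of vectors $t=(t_j)\geq0$ such that the $B_j$ with $t_j>0$ have a common point. At such a point, give the equations of these $B_j$ the weights $t_j$, and give the remaining local parameters weight zero. The resulting valuation $w_t$ does not depend on the point or the parameters \cite[\S3]{JM12}. Consequently the ideal sheaf of an effective divisor $G$ is contained in
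\[
\sum_{\langle t,\alpha\rangle\geq w_t(G)}\cO\Big(-\sum_j\alpha_jB_j\Big),
\]
and finitely many terms suffice in this sum. Over a number field it follows that, for fixed $t$ and $G$ and uniformly in $c\geq0$,
\begin{equation}\label{eq:localheight}
\lambda_{G,v}(P)\geq c\,w_t(G)-O(1)\quad\text{if }\lambda_{B_j,v}(P)\geq ct_j\text{ for all }j.
\end{equation}
For a point $p$ on the normalization of a curve $C\not\subset B$, let $w_p$ be the valuation with weights $t_j=\ord_pB_j$. The same containment gives
\begin{equation}\label{eq:branch}
\ord_pG\geq w_p(G)\quad\text{for every effective $\bR$-divisor $G$ not containing $C$.}
\end{equation}

\subsection{Two Facts About Surfaces}

In this subsection $X$ is a nonsingular complex projective surface.

\begin{theorem}[Bogomolov, Jouanolou \cite{Bog77,Jou78}; see \cite{Des79}]\label{thm:jou}
Let $\omega$ be a nonzero rational symmetric differential on $X$. The irreducible curves on which $\omega$ is generically regular and pulls back to zero have bounded degree.
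\end{theorem}

Indeed, on a generically finite cover $\omega$ is a product of rational $1$-forms, and each of these has either finitely many invariant curves or a rational first integral. The second fact is a standard consequence of Mori theory.

\begin{lemma}\label{lem:mori}
Let $H$ be a nef real class such that $K_X+H$ is not pseudoeffective. Then $(K_X+H)\cdot F<0$, where $F$ is either a fiber of some $\bP^1$-fibration of $X$ or the pullback of a line under some birational morphism $X\to\bP^2$.
\end{lemma}

\begin{proof}
As $H$ is nef and $K_X+H$ is not, the cone theorem gives a $K_X$-negative extremal ray on which $K_X+H$ is negative. If its contraction is not birational, we are done. Otherwise it is the contraction $\rho:X\to X_1$ of a $(-1)$-curve $E$, and $K_X+H=\rho^*(K_{X_1}+\rho_*H)+cE$ with $c>0$. Then $\rho_*H$ is nef and $K_{X_1}+\rho_*H$ is not pseudoeffective. We conclude by induction on the Picard number, pulling back $F$ from $X_1$.
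\end{proof}

\section{Beta Constant Estimates}\label{sec:beta}

The integral in the definition of $\beta(A,w)$ is at least $\sum w(s)$, where $s$ runs over any basis of $H^0(X,mA)$, with equality if the basis is adapted to $w$. The same holds for any filtration. We first prove the lower bounds stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:adm}]
(i) We use filtrations of the type introduced in \cite{Aut11,RW22}. For $t_1\geq\cdots\geq t_r\geq0$ and $x\geq0$, put
\[
\cJ(t,x)=\sum_{\langle t,\alpha\rangle\geq x}\cI_{Y_1}^{\alpha_1}\cdots\cI_{Y_r}^{\alpha_r},\qquad M(t)=\int_0^\infty h^0(\cO(mA)\otimes\cJ(t,x))\,dx.
\]
We claim that, for two such vectors $t$ and $t'$,
\begin{equation}\label{eq:cap}
\cJ(t,x)\cap\cJ(t',x')\subset\cJ(t+t',x+x').
\end{equation}
Consider a point lying on exactly $Y_1,\ldots,Y_i$, where $0\leq i\leq r$. If $t_j+t_j'>0$ for some $j>i$, the right side is the unit ideal there. Otherwise, let $f_1,\ldots,f_i$ be a regular sequence defining the chain. Since $t$ is decreasing, the stalk of $\cJ(t,x)$ is generated by the monomials $f^\alpha$ with $\langle t,\alpha\rangle\geq x$, and likewise for $t'$ and $t+t'$. For ideals generated by monomials in a regular sequence, with exponent sets stable under addition of $\bN^i$, the intersection is generated by the monomials whose exponents lie in both sets \cite[Lemma 3.2]{Aut11}. This proves \eqref{eq:cap}.

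A basis adapted to the filtrations given by $t$ and $t'$ now shows that $M(t+t')\geq M(t)+M(t')$. Also $M$ is positively homogeneous, and $\cJ(t,x)=\cI_{Y_i}^{\lceil x\rceil}$ when $t$ consists of $i$ ones followed by zeros. Hence, with $t_{r+1}=0$,
\[
M(t)\geq\sum_{i=1}^r(t_i-t_{i+1})\sum_{j\geq1}h^0(\cO(mA)\otimes\cI_{Y_i}^j).
\]
Given $w$, take $t_i=w(Y_i)$. Sections of $\cO(mA)\otimes\cJ(t,x)$ have $w\geq x$. Dividing by $m\,h^0(mA)$ and letting $m\to\infty$ therefore gives
\begin{equation}\label{eq:chain}
\beta(A,w)\geq\sum_{i=1}^r(t_i-t_{i+1})\beta(A,Y_i),
\end{equation}
which is (i).

(ii) If $s$ is a nonzero section of both $\cO(mA)\otimes\cI_{Y_1}^{j_1}$ and $\cO(mA)\otimes\cI_{Y_2}^{j_2}$, then on the normalized blowup
\[
\dv(s)\geq j_1(E_1-\theta E_2)+j_2E_2.
\]
Indeed, the right side is at most $j_2E_2$ along the components of $E_2$, and it equals $j_1E_1$ along all other prime divisors. The difference is an effective $\bQ$-Cartier divisor on a normal variety, so every valuation $w$ is nonnegative on it. Since also $w(s)\geq j_2w(Y_2)$, we get
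\[
w(s)\geq j_1\max\{w(Y_1)-\theta w(Y_2),0\}+j_2w(Y_2).
\]
Summing over a basis adapted to the orders of vanishing along $Y_1$ and $Y_2$ proves admissibility. For a regular chain $(f)\subset(f,g)$ on a surface, each component of $E_2$ maps onto a line $\bP^1$ with coordinate $f/g$ in the blowup of $Y_2$. So $f$ and $g$ have the same order along it, and $\theta=1$.
\end{proof}

\begin{remark}\label{rem:WX}
For properly intersecting divisors $D_1,\ldots,D_r$ with a common point, the proof of \eqref{eq:cap} works for all $t,t'\geq0$; this is Autissier's argument. It gives $\beta(A,D_1\cap\cdots\cap D_r)\geq\sum\beta(A,D_i)$. Applied to the divisors through the center of $w$, it also shows that the Ru-Vojta function $\sum\beta(A,D_i)y_i$ is admissible for any properly intersecting family.

In the setting of \cite{WX25,WX26}, number the divisors so that $w(D_1)\geq\cdots\geq w(D_{n-1})$. Then \eqref{eq:chain}, for $Y_i=D_1\cap\cdots\cap D_i$ ($i<n$) and $Y_n=Y$, gives
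\[
\beta(A,w)\geq\sum_{i<n}\beta(A,D_i)\big(w(D_i)-w(Y)\big)+\beta(A,Y)w(Y).
\]
Thus the function in the Wang-Xiao inequality is admissible.
\end{remark}

We will also need an upper bound.

\begin{lemma}\label{lem:ok}
Let $A$ be a big divisor on a nonsingular projective variety. Fix local parameters at a point and a weight $t$, and let $\nu$ and $\Delta$ be as in Section \ref{sec:back}.
\begin{enumerate}
\item[(i)] For all $t'\in\bR^n_{\geq0}$ we have $\beta(A,w_{t'})\leq\langle t',\bary(\Delta)\rangle$, with equality for $t'=t$. In particular $0<\beta(A,w_t)<\infty$ if $t\neq0$.
\item[(ii)] If $G\equiv A$ is an effective $\bR$-divisor, then $\nu(G)\in\Delta$. If $A$ is nef, then $0\in\Delta$.
\item[(iii)] Let $n=2$, and suppose that either $t_1>0=t_2$ or $t_1,t_2$ are linearly independent over $\bQ$. If $G$ is an effective $\bR$-divisor, then $w_{t'}(G)=\langle t',\nu(G)\rangle$ for all $t'\geq0$ sufficiently near $t$.
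\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $w_{t'}(s)\leq\langle t',\nu(s)\rangle$, with equality for $t'=t$. Sum over a basis adapted to $w_{t'}$ and $\nu$, and use equidistribution.

(ii) Let $0<\eta<1$ be rational, and let $G'\leq G$ be an effective $\bQ$-divisor close to $G$. Then $A-(1-\eta)G'$ is big, hence $\bQ$-linearly equivalent to some $R\geq0$. If $G'$ is close enough to $G$, then $2\eta A-R$ is also big, hence $\bQ$-linearly equivalent to some $R'\geq0$. So $\nu(R)+\nu(R')\in2\eta\Delta$, and $\nu(R)=O(\eta)$. As $(1-\eta)\nu(G')+\nu(R)\in\Delta$, the first claim follows. If $A$ is nef, there is $R_0\geq0$ such that $A-\eta R_0$ is ample for all small rational $\eta>0$, and then $\eta\nu(R_0)\in\Delta$.

(iii) For the equation of a component of $G$, the minimum defining $w_{t'}$ may be taken over the finitely many coordinatewise minimal exponents. For $t'=t$ it is attained at only one of them, namely the value of $\nu$.
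\end{proof}

\section{Finiteness of Exceptional Curves}\label{sec:curves}

This section is devoted to the following geometric statement.

\begin{theorem}\label{thm:geo}
Let $X$ be a nonsingular complex projective surface with a boundary $B$ and a big divisor $A$. Only finitely many rational curves $C\not\subset B$ have distinct points $p_1,p_2$ on their normalization with
\begin{equation}\label{eq:bad}
\beta(A,w_{p_1})+\beta(A,w_{p_2})>A\cdot C.
\end{equation}
\end{theorem}

After multiplying $A$ by an integer, we may assume that its Zariski decomposition $A=A_++A_-$ is integral. Then $\beta(A,w_p)=\beta(A_+,w_p)+w_p(A_-)$. By \eqref{eq:branch}, a curve outside $A_-$ that satisfies \eqref{eq:bad} for $A$ also satisfies it for $A_+$. We therefore assume that $A$ is nef and big, and write $\beta(w)=\beta(A,w)$.

\subsection{Passing to a Limit}

Suppose that infinitely many distinct rational curves $C_k$, with points $p_{1,k},p_{2,k}$, satisfy \eqref{eq:bad}. We may assume that $d_k=A\cdot C_k>0$. Put $w_{i,k}=w_{p_{i,k}}/d_k$, so that
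\begin{equation}\label{eq:badk}
\beta(w_{1,k})+\beta(w_{2,k})>1.
\end{equation}

A \emph{model} is a surface obtained from $X$ by successively blowing up nodes of the boundary, with the reduced inverse image of $B$ as its boundary. Passing to a model does not change the valuations $w_p$. We keep the letters $X$, $A$, and $C_k$ for the model, the pullback of $A$, and the strict transforms.

Since $A$ is big, the classes $C_k/d_k$ are bounded in $N^1(X)_\bR$ on each model, and hence so are the weights of the $w_{i,k}$. There are countably many models. After passing to a subsequence, we may thus assume that on every model $C_k/d_k$ tends to a class $\gamma$, and that the weights of $w_{i,k}$ tend to those of a monomial valuation $w_i$. The classes $\gamma$ are nef and compatible with pushforward, and $A\cdot\gamma=1$. By \eqref{eq:branch}, the linear function
\[
\delta(G)=\gamma\cdot G-w_1(G)-w_2(G)
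\]
is nonnegative on effective $\bR$-divisors.

On any given model, after passing to a further subsequence, there are points $Q_i$ and local parameters at $Q_i$ in which $w_i$ and all the $w_{i,k}$ are monomial. Let $(a_i,b_i)$ be the weights of $w_i$, let $\nu_i$ and $\Delta_i$ be the corresponding $\bZ^2$-valued valuation and Okounkov body, and put $\ell_i(\xi)=a_i\xi_1+b_i\xi_2$. Thus $w_i=\ell_i\circ\nu_i$.

\begin{lemma}\label{lem:limit}
For each $i$ and each $\xi\in\Delta_i$, there are effective $\bQ$-divisors $G_m\equiv A$ with $\nu_i(G_m)\to\xi$ and $\delta(G_m)\to0$. Moreover $d_k\to\infty$, and $w_1,w_2$ are nonzero and not proportional.
\end{lemma}

\begin{proof}
Let $s$ run over a basis of $H^0(X,mA)$ adapted to $\nu_1$ and $\nu_2$. The mean of the nonnegative numbers $\delta(\dv(s)/m)$ tends to $1-\beta(w_1)-\beta(w_2)$. By \eqref{eq:badk} and Lemma \ref{lem:ok}(i), this limit is at most zero. So it is zero. The proportion of the points $\nu_i(s)/m$ in any given neighborhood of $\xi$ is bounded away from zero for large $m$, and the first claim follows.

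If $d_k$ had a bounded subsequence, then, the weights of $w_{p_{i,k}}$ being integers, we would have $(w_{1,k},w_{2,k})=(w_1,w_2)$ for some $k$. This contradicts \eqref{eq:badk}. If $w_2=cw_1$ with $c\geq0$, the first claim gives $(1+c)\ell_1=1$ on $\Delta_1$, which is false at $0\in\Delta_1$. The same holds with the indices exchanged.
\end{proof}

Let $T_i$ be the sum of the boundary components on which $w_i$ is positive, and let $T=T_1+T_2$. The valuations $w_1,w_2$ determine distinct points of the dual graph of $B$. Repeatedly blowing up all nodes eventually subdivides this graph at any given rational point. We therefore reach a model on which $T_1\cap T_2=\emptyset$ and each $w_i$ has one of two types:
\begin{itemize}
\item \emph{divisorial}: $T_i=B_i$ is irreducible, $w_i=a_i\ord_{B_i}$, and $b_i=0$;
\item \emph{irrational}: $T_i=B_i+B_i'$ has its node at $Q_i$, and the weights $a_i=w_i(B_i)$ and $b_i=w_i(B_i')$ are linearly independent over $\bQ$.
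\end{itemize}
From now on we use only this model and the \emph{higher models}, obtained from it by repeatedly blowing up the points $Q_i$ with $w_i$ irrational. They have the same properties. Such a blowup replaces $\{a_i,b_i\}$ by $\{\min(a_i,b_i),|a_i-b_i|\}$, so the weights of an irrational $w_i$ can be made arbitrarily small.

\subsection{The Shape of the Okounkov Bodies}

Put $\mu_i=a_ib_i$, and let $\sigma_i\subset\bR^2$ be the segment from $(b_i,0)$ to $(0,a_i)$. Note that $\ell_i=\mu_i$ on $\sigma_i$.

\begin{proposition}\label{prop:slices}
The following hold on each of our models.
\begin{enumerate}
\item[(i)] We have $\gamma^2=\mu_1+\mu_2$. If $w_i$ is divisorial, then $\delta(B_i)=0$.
\item[(ii)] There are effective $\bR$-divisors $N_x$ and numbers $g(x)\geq0$, piecewise linear in $x\in[0,1]$, such that $A\equiv N_x+g(x)\gamma$ and
\[
\Delta_i\subset\bigcup_xI_i(x),\qquad I_i(x)=\nu_i(N_x)+g(x)\sigma_i.
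\]
Here $\ell_1=x$ on $I_1(x)$ and $\ell_2=1-x$ on $I_2(x)$.
\item[(iii)] If both $w_i$ are irrational, there is an effective $\bR$-divisor $\Phi\equiv\gamma$ with $w_i(\Phi)=\mu_i$ for $i=1,2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a quadratic space.} If $w_i$ is divisorial, apply Lemma \ref{lem:limit} to a point of $\Delta_i$ with positive first coordinate. This gives $\delta(B_i)=0$, that is, $\gamma\cdot B_i=a_i$. In this case put $e_i=B_i/a_i$. If $w_i$ is irrational, adjoin to $N^1(X)_\bR$ a new orthogonal vector $e_i$ with $e_i^2=-1/\mu_i$; it stands for the exceptional curve of a weighted blowup. The resulting space $V$ has signature $(1,\dim V-1)$. For an $\bR$-divisor $G$, define
\[
\hat G=G-w_1(G)e_1-w_2(G)e_2,\qquad\hat\gamma=\gamma-\mu_1e_1-\mu_2e_2.
\]
Then
\[
\hat\gamma\cdot\hat G=\delta(G),\qquad\hat\gamma\cdot e_i=1,\qquad\hat\gamma^2=\gamma^2-\mu_1-\mu_2.
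\]
For distinct irreducible curves $\Gamma,\Gamma'$ we have
\begin{equation}\label{eq:bezout}
\hat\Gamma\cdot\hat\Gamma'\geq0.
\end{equation}
Indeed, $\hat B_i=0$ if $w_i$ is divisorial. If $w_i$ is irrational, then $(\Gamma\cdot\Gamma')_{Q_i}\geq w_i(\Gamma)w_i(\Gamma')/\mu_i$. For integer weights $a,b$ this local inequality follows from the substitution $(z_1,z_2)\mapsto(z_1^a,z_2^b)$, and it extends to all positive weights by homogeneity and continuity.

Call an effective $\bR$-divisor \emph{residual} if it contains no $B_i$ with $w_i$ divisorial. If $H$ is residual, then the orthogonal projection of $\hat H$ to $N^1(X)_\bR$ is $H$, and
\begin{equation}\label{eq:seg}
\nu_i(H)\in(\hat H\cdot e_i)\,\sigma_i.
\end{equation}
In the irrational case this holds because $\hat H\cdot e_i=w_i(H)/\mu_i$. In the divisorial case $\hat H\cdot e_i=H\cdot B_i/a_i$ and $\nu_i(H)=(0,(H\cdot B_i)_{Q_i})$.

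We next show that $\hat\gamma^2\geq0$. Put $\mu=\mu_1+\mu_2$, let $H$ be an ample $\bQ$-divisor, and let $c>0$ satisfy $c^2\mu<H^2$. The requirements $w_i(s)\geq cm\mu_i$ impose at most $c^2\mu m^2/2+O(m)$ linear conditions on $H^0(X,mH)$. So some nonzero section meets them, and $\gamma\cdot H\geq c\mu$. Hence $(\gamma\cdot H)^2\geq\mu H^2$ for all ample real classes $H$. For $H=\gamma+\eta H_0$ with $H_0$ ample we have $H^2\geq\gamma\cdot H$, so $\gamma\cdot H\geq\mu$. Now let $\eta\to0$.

By the signature of $V$, the form is therefore negative semidefinite on $\hat\gamma^\perp$, and
\begin{equation}\label{eq:hodge}
\zeta\cdot\hat\gamma=0,\ \zeta^2\geq0\quad\Longrightarrow\quad\zeta=c\hat\gamma\ \text{ with }\ c\hat\gamma^2=0.
\end{equation}
Let $\cN$ consist of the $B_i$ with $w_i$ divisorial, together with the irreducible curves $\Gamma$ such that $\delta(\Gamma)=0$ and $\hat\Gamma^2<0$. The quotient of $\hat\gamma^\perp$ by its radical, with the sign of the form reversed, is Euclidean. By \eqref{eq:bezout}, the curves of the second kind give nonzero vectors there at pairwise angles of at least $\pi/2$. So $\cN$ is finite.

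\emph{Step 2: decompositions of $A$.} Let $\Pi$ be the set of pairs $(N,c)$, where $N$ is an effective $\bR$-divisor supported on $\cN$, and
\[
c\geq0,\qquad c\hat\gamma^2=0,\qquad A\equiv N+c\gamma.
\]
This is a compact polytope. Define the \emph{level} of $(N,c)$ to be $x=w_1(N)+c\mu_1$. Intersecting with $\gamma$ gives $w_2(N)+c\mu_2=1-x$. Hence $0\leq x\leq1$ and
\begin{equation}\label{eq:level}
\hat N+c\hat\gamma=A-xe_1-(1-x)e_2.
\end{equation}

We claim that each $\xi\in\Delta_i$ lies in $\nu_i(N)+c\sigma_i$ for some $(N,c)\in\Pi$. Take $G_m$ as in Lemma \ref{lem:limit}, and let $H_m$ be the residual divisor obtained by deleting its components in $\cN$. Along a subsequence, $G_m-H_m$ tends to a divisor $N$ and $\hat H_m$ tends to some $\zeta\in V$. We have $\zeta\cdot\hat\gamma=\lim\delta(G_m)=0$.

Let $\Gamma$ be an irreducible curve, with coefficient $c_m$ in $H_m$. By \eqref{eq:bezout}, $\hat H_m\cdot\hat\Gamma\geq c_m\hat\Gamma^2$. If $\hat\Gamma^2<0$, then either $\Gamma\in\cN$ and $c_m=0$, or $\delta(\Gamma)>0$ and $c_m\leq\delta(G_m)/\delta(\Gamma)\to0$. Thus $\zeta\cdot\hat\Gamma\geq0$ for every $\Gamma$, and so $\zeta^2=\lim\zeta\cdot\hat H_m\geq0$. By \eqref{eq:hodge}, $\zeta=c\hat\gamma$ with $c\hat\gamma^2=0$. Projecting to $N^1(X)_\bR$ shows that $c\geq0$ and $A\equiv N+c\gamma$. The claim now follows from \eqref{eq:seg}.

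Since $0\in\Delta_1$ and $0\in\Delta_2$, the levels $0$ and $1$ occur. By convexity every level in $[0,1]$ occurs.

\emph{Step 3: the extreme decomposition at each level.} Let $(N,c)$ have maximal $c$ among the elements of $\Pi$ of level $x$, and let $(N',c')$ be any element of that level. Write $N-N'=U-U'$, where $U,U'$ are effective and have no common component. Both are residual, because the level determines the coefficient of $B_i$ when $w_i$ is divisorial. By \eqref{eq:level}, $\hat U-\hat U'=(c'-c)\hat\gamma$, so
\[
0=\hat U^2+\hat U'^2-2\hat U\cdot\hat U'.
\]
All three terms are nonpositive, and hence vanish. By \eqref{eq:hodge}, $\hat U=u\hat\gamma$ and $\hat U'=u'\hat\gamma$, where $u,u'\geq0$ and $u\hat\gamma^2=0$. Then $(N-U,c+u)\in\Pi$ has level $x$, so $u=0$ and $U=0$. Therefore
\begin{equation}\label{eq:compare}
N'=N+U',\qquad\hat U'=(c-c')\hat\gamma.
\end{equation}
By \eqref{eq:seg}, $\nu_i(N')+c'\sigma_i\subset\nu_i(N)+c\sigma_i$. Equation \eqref{eq:compare} also shows that the maximizer is unique; call it $(N_x,g(x))$. It is piecewise linear in $x$ because $\Pi$ is a polytope. This proves (ii).

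As $\Delta_1$ has nonempty interior, $g(x)>0$ for some $x$. Hence $\hat\gamma^2=0$, which completes (i). If both $w_i$ are irrational, then $\mu_1,\mu_2>0$, so $g(0)=g(1)=0$. Apply \eqref{eq:compare} to $(N',c')=((1-x)N_0+xN_1,0)$, where $g(x)>0$. Then $\Phi=U'/g(x)$ satisfies (iii).
\end{proof}

\subsection{Symmetric Differentials}

Consider the blowup $\pi$ of $Q_i$, with $w_i$ irrational. Let $E$ be the exceptional curve and $c=w_i(E)=\min(a_i,b_i)$. The blowup lowers $\mu_i$ by $c^2$, and therefore lowers $\gamma^2$ by $c^2$. Since the new limit class is nef, it must be
\begin{equation}\label{eq:blow}
\pi^*\gamma-cE.
\end{equation}
Thus $\delta(E)=0$. It also follows that
\[
\kappa=K_X\cdot\gamma+a_1+b_1+a_2+b_2
\]
is the same on all our models. Since $\delta$ is unchanged by pullback, the strict transform of a curve with $\delta=0$ again has $\delta=0$. After enough blowups, both boundary components through an irrational $Q_i$ are exceptional curves of these blowups. We may therefore assume from now on that $\delta$ vanishes on all components of $T$. Then $\kappa=(K_X+T)\cdot\gamma$.

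The next proposition is the only place where the rationality of the $C_k$ is used.

\begin{proposition}\label{prop:kappa}
We have $\kappa\leq0$.
\end{proposition}

\begin{proof}
Suppose that $\kappa>0$. On the present model let $\cE=\Omega^1_X(\log T)$, with Chern classes $c_1,c_2$. Choose an ample $\bQ$-divisor $H$ with $2\gamma\cdot H<\kappa$, and a divisor $H'$ such that $\cE(H')$ is globally generated. We use the same letters for the pullbacks of $\cE,H,H'$ to a higher model. On that model put $L=M\gamma-H$, with $M>0$. Since $c_1\cdot\gamma=\kappa$,
\begin{align*}
e(L)&:=c_1^2-c_2+3c_1\cdot L+3L^2\\
&=c_1^2-c_2-3c_1\cdot H+3H^2+3M(\kappa-2\gamma\cdot H)+3M^2\gamma^2.
\end{align*}
Of the numbers in the second line, only $\gamma^2\geq0$ depends on the model. Fix $M$ so large that $e(L)>0$ and $L\cdot H>H'\cdot H$ on every higher model. Then choose the model so that $\gamma^2=\mu_1+\mu_2<(\gamma\cdot H)/M$, which means that $L\cdot\gamma<0$. Replace $L$ by a nearby $\bQ$-divisor satisfying the same three strict inequalities.

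For sufficiently divisible $m$, Riemann-Roch gives
\[
\chi\big(\Sym^m\cE\otimes\cO(mL)\big)=\frac{e(L)}{6}m^3+O(m^2).
\]
The dual of $\Sym^m\cE$ embeds in a direct sum of copies of $\cO(mH')$. By Serre duality, nonvanishing of $H^2$ would thus make $K_X+m(H'-L)$ linearly equivalent to an effective divisor. For large $m$ this is impossible, as its intersection with the nef class $H$ is negative. Hence $\Sym^m\cE\otimes\cO(mL)$ has a nonzero section $\omega$ for some $m>0$.

Let $R_k\subset\bP^1$ be the set of points on the normalization of $C_k$ that lie over $T$, where $T$ is taken on the model on which $\cE$ was defined. Then
\[
\#R_k-2\leq T\cdot C_k-\ord_{p_{1,k}}T-\ord_{p_{2,k}}T=d_k\big(\delta(T)+o(1)\big)=o(d_k).
\]
The pullback of $\omega$ to $\bP^1$, as a twisted logarithmic symmetric differential, is a section of a line bundle of degree
\[
m(\#R_k-2+L\cdot C_k)\leq md_k\big(L\cdot\gamma+o(1)\big).
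\]
It therefore vanishes for large $k$. By Theorem \ref{thm:jou} the $d_k$ are bounded, contrary to Lemma \ref{lem:limit}.
\end{proof}

\subsection{Pencils of Rational Curves}

\begin{proposition}\label{prop:pencil}
On some higher model there are effective $\bR$-divisors $\Phi_1,\Phi_2$, both numerically equivalent to $\gamma$, such that $\nu_i(\Phi_1)$ and $\nu_i(\Phi_2)$ are the two endpoints of $\sigma_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
\emph{Case 1: one valuation, say $w_2$, is divisorial.} The numbers $B_2^2$ and $\gamma\cdot B_2=a_2>0$ are the same on all higher models. So there is $\tau_0>0$ such that, for $\tau\geq\tau_0$, the class $H_\tau=B_2+\tau\gamma$ is nef with $H_\tau^2>16$ on all of them. Given $\tau\geq\tau_0$, choose a model with $\tau b_1<1$. There
\[
(K_X+H_\tau)\cdot\gamma=\kappa-a_1-b_1+\tau a_1b_1<0,
\]
so $K_X+H_\tau$ is not pseudoeffective. Let $F_\tau$ be given by Lemma \ref{lem:mori}. If it were the pullback of a line, we would have $F_\tau^2=1$ and $H_\tau\cdot F_\tau<3$, contradicting the Hodge index theorem. So $F_\tau$ is a fiber of a $\bP^1$-fibration, and $H_\tau\cdot F_\tau<2$.

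Put $F=F_{\tau_0}$. On a common model, $H_{\tau_0}\cdot(F+F_\tau)<4$. The Hodge index theorem gives $(F+F_\tau)^2<1$. Hence $F\cdot F_\tau=0$, and the two fibrations coincide. It follows that $\gamma\cdot F<2/\tau$ for all $\tau\geq\tau_0$, so $\gamma\cdot F=0$. On a model carrying the fibration we thus have $\gamma\equiv cF$ with $c>0$. In particular $\mu_1=\gamma^2=0$, so $w_1$ is divisorial too.

The integers $B_i\cdot F=a_i/c$ are positive, and
\[
0\geq\kappa=c(-2+B_1\cdot F+B_2\cdot F).
\]
So $B_1,B_2$ are sections and $a_1=a_2=c$. The fiber $F_i$ through $Q_i$ has $\nu_i(F_i)=(0,1)$, and all other fibers have $\nu_i=0$. If $F_1\neq F_2$, take $\Phi_1=cF_1$ and $\Phi_2=cF_2$. If $F_1=F_2$, take $\Phi_1=cF_1$ and let $\Phi_2$ be $c$ times any other fiber.

\emph{Case 2: both valuations are irrational.} Take $\Phi$ as in Proposition \ref{prop:slices}(iii). Then $\delta(\Phi)=0$, so
\begin{equation}\label{eq:fiber}
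\Phi\cdot\Gamma=w_1(\Gamma)+w_2(\Gamma)\quad\text{for every component $\Gamma$ of $\Phi+T$.}
\end{equation}
When $Q_i$ is blown up, we replace $\Phi$ by $\pi^*\Phi-cE$, as in \eqref{eq:blow}. This is effective, because $\Phi$ has multiplicity at least $\mu_i/\max(a_i,b_i)=c$ at $Q_i$, and it again satisfies Proposition \ref{prop:slices}(iii). A branch not contained in $T$ has integer orders along $B_i$ and $B_i'$, so it passes through only finitely many of the successive centers of $w_i$. We may thus assume that the only components of $\Phi$ through $Q_1$ or $Q_2$ are components of $T$. Call these the \emph{ends} of $\Phi$. Each $T_i$ contains an end.

Call two components of $\Phi$ adjacent if they meet outside $\{Q_1,Q_2\}$. Distinct nonadjacent components are orthogonal in $V$. So the part $\Phi'$ of $\Phi$ supported on a connected component of the adjacency graph has $\hat\Phi'^2=\hat\Phi'\cdot\hat\Phi=\delta(\Phi')=0$. By \eqref{eq:hodge}, $\hat\Phi'$ is a positive multiple of $\hat\gamma$. Replacing $\Phi$ by a multiple of $\Phi'$, we may assume that the graph is connected.

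We claim that
\begin{enumerate}
\item[(1)] $\kappa=0$;
\item[(2)] near $Q_i$, the divisor $\Phi$ is either $b_iB_i$ or $a_iB_i'$;
\item[(3)] $\bZ a_1+\bZ b_1=\bZ a_2+\bZ b_2$, and this group $\Lambda$ contains all coefficients of $\Phi$.
\end{enumerate}

To see this, successively contract $(-1)$-curves among the components of $\Phi$ that are not ends, until none remain. We obtain a morphism $\rho:X\to\bar X$ which is an isomorphism near the $Q_i$. By \eqref{eq:fiber}, $\Phi=\rho^*\bar\Phi$, where $\bar\Phi=\rho_*\Phi=\sum m_\Gamma\Gamma$. The graph of $\bar\Phi$ is still connected. A component $\Gamma$ of $\bar\Phi$ that is not an end has $\bar\Phi\cdot\Gamma=0$. As $\bar\Phi^2>0$, it has $\Gamma^2<0$, and hence $K_{\bar X}\cdot\Gamma\geq0$.

Let $\Theta$ be a minimal connected set of components of $\bar\Phi$ containing all the ends, and let $\Theta^+$ be the reduced curve $\Theta\cup\rho(T)$. Then
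\begin{equation}\label{eq:adj}
\kappa=(K_{\bar X}+\Theta^+)\cdot\bar\Phi=\sum_\Gamma m_\Gamma\,(K_{\bar X}+\Theta^+)\cdot\Gamma.
\end{equation}
For $\Gamma\notin\Theta$ we have $(K_{\bar X}+\Theta^+)\cdot\Gamma\geq\Theta\cdot\Gamma\geq0$. For $\Gamma\in\Theta$ we have
\[
(K_{\bar X}+\Theta^+)\cdot\Gamma=2p_a(\Gamma)-2+\Gamma\cdot(\Theta^+-\Gamma)\geq0.
\]
Indeed, by minimality a member of $\Theta$ that is not an end has at least two neighbors in $\Theta$. An end has at least one neighbor, and it also meets the other component of $T_i$ at $Q_i$.

By Proposition \ref{prop:kappa}, every term of \eqref{eq:adj} vanishes. This gives (1). It also shows that no component outside $\Theta$ meets $\Theta$, so $\Theta$ is the whole support of $\bar\Phi$. Furthermore, away from the $Q_i$ and counting multiplicities, each end meets the other components exactly once, and each remaining component meets them exactly twice. So the support is a chain $\Gamma_1,\ldots,\Gamma_l$ with transversal intersections, whose only ends are $\Gamma_1$ and $\Gamma_l$. This gives (2), since $w_i(\Phi)=a_ib_i$.

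Name the components of $T$ so that $\Gamma_1=\rho(B_1)$ and $\Gamma_l=\rho(B_2)$. Let $m_j$ be the coefficient of $\Gamma_j$, so that $m_1=b_1$ and $m_l=b_2$. Put $m_0=-a_1$ and $m_{l+1}=-a_2$. Then \eqref{eq:fiber} reads
\[
m_{j-1}+(\Gamma_j^2)m_j+m_{j+1}=0,\qquad1\leq j\leq l.
\]
Thus all pairs $m_j,m_{j+1}$ generate the same group. As $\Phi=\rho^*\bar\Phi$, this proves (3).

We now use two elementary facts about the algorithm $\{a,b\}\mapsto\{\min(a,b),|a-b|\}$, started at a positive basis of $\Lambda$. First, the monoids $\bN a+\bN b$ increase and exhaust $\Lambda\cap\bR_{\geq0}$. Indeed, as long as the two coordinates of an element keep opposite signs, the sum of their absolute values decreases. Second, the algorithm reaches every positive basis whose monoid contains the initial basis. Indeed, in a nonnegative matrix in $\mathrm{GL}_2(\bZ)$ other than a permutation matrix, one row dominates the other.

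Blow up over $Q_1$ until the weights $a,b$ of $w_1$ generate a monoid containing $a_2$, $b_2$, and all the present coefficients of $\Phi$. Then blow up over $Q_2$ until $w_2$ also has weights $a,b$. If $\Phi$ is locally $b_iB_i$, a blowup gives the exceptional curve the coefficient $b_i-\min(a_i,b_i)$, which is either zero or the new weight of $B_i'$. The other case in (2) is symmetric. So (2) is preserved, and all new coefficients lie in $\bN a+\bN b$.

Rename so that $B_1,B_2$ have weight $a$ and $B_1',B_2'$ have weight $b$. We can then write
\[
\Phi=aF+bF'
\]
with effective integral divisors $F,F'$. By (2), $F$ contains neither $B_1$ nor $B_2$. Compare the coefficients of $a$ in \eqref{eq:fiber}, and in the equation $K_X\cdot\Phi=-2a-2b$ given by (1). We find that $F\cdot\Gamma=0$ for each component $\Gamma\neq B_1,B_2$ of $\Phi+T$, and that $K_X\cdot F=-2$. So $F$ is nef and $F^2=0$. By Riemann-Roch, $h^0(mF)\to\infty$. The moving part of $|mF|$ is orthogonal to $F$, so it has square zero and defines a fibration with fibers numerically proportional to $F$. By adjunction, $F$ is the class of a fiber of a $\bP^1$-fibration. The fiber $F_i$ through $Q_i$ contains $B_i'$, because $F\cdot B_i'=0$. In the same way $F'$ is the class of a fibration whose fiber $F_i'$ through $Q_i$ contains $B_i$. Put
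\[
\Phi_1=aF_1+bF_2',\qquad\Phi_2=aF_2+bF_1'.
\]
Then $\Phi_1\geq aB_1'+bB_2$. This part already contributes $2ab=\gamma\cdot\Phi_1$ to $w_1(\Phi_1)+w_2(\Phi_1)$. Since $\delta(\Phi_1)\geq0$, the rest of $\Phi_1$ misses $Q_1$ and $Q_2$. Hence $\nu_1(\Phi_1)=(0,a)$ and $\nu_2(\Phi_1)=(b,0)$. Likewise $\nu_1(\Phi_2)=(b,0)$ and $\nu_2(\Phi_2)=(0,a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
Work on the model of Proposition \ref{prop:pencil}, and apply Proposition \ref{prop:slices} there. For $0\leq u\leq1$, the divisor $N_x+g(x)(u\Phi_1+(1-u)\Phi_2)$ is effective and numerically equivalent to $A$. By Lemma \ref{lem:ok}(ii), $I_i(x)\subset\Delta_i$. So the segments $I_i(x)$, whose lengths are proportional to $g(x)$, are exactly the slices of $\Delta_i$ by the level lines of $\ell_i$. Define
\[
G=\frac{\int_0^1\big(N_x+\tfrac12g(x)(\Phi_1+\Phi_2)\big)g(x)\,dx}{\int_0^1g(x)\,dx}.
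\]
This is an effective $\bR$-divisor with $G\equiv A$. By Fubini's theorem, $\nu_i(G)=\bary(\Delta_i)$ for both $i=1$ and $i=2$. Lemma \ref{lem:ok}(i) and (iii) now give $\beta(w_{i,k})\leq w_{i,k}(G)$ for large $k$. For large $k$ the curve $C_k$ is not a component of $G$, so \eqref{eq:branch} yields
\[
\beta(w_{1,k})+\beta(w_{2,k})\leq\frac{G\cdot C_k}{d_k}=1.
\]
This contradicts \eqref{eq:badk}.
\end{proof}

\section{Main Result and Some Consequences}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may enlarge the number field whenever convenient. Choose a resolution $\pi:X'\to X$ with a boundary $B=\sum B_j$ such that each $\pi^*Y_i$ is a divisor supported on $B$, and put $A'=\pi^*A$. Sections of $mA$ pull back injectively, and $h^0(mA)/h^0(mA')\to1$ by birational invariance of the volume. So $\beta(A,w)\leq\beta(A',w)$. Therefore
\[
\Psi(t)=\psi\big(w_t(Y_1),\ldots,w_t(Y_q)\big)
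\]
is a continuous homogeneous function on $\Sigma$ with $\Psi(t)\leq\beta(A',w_t)$.

(a) Normalize the $\lambda_{B_j,v}$ to be nonnegative. For $P\in X'(K')\setminus B$ and $v\in S$, put $t_j=\max\{\lambda_{B_j,v}(P)-c,0\}$. If the constant $c$ is large enough, then $t=t(P,v)$ always lies in $\Sigma$. The term of \eqref{eq:main} at $v$ for the point $\pi(P)$ is $\Psi(t)+O(1)$.

Fix $0<\eta<1$ and write $|t|=\sum t_j$. Each point $u$ of the compact set $\{t\in\Sigma:|t|=1\}$ has a neighborhood on which
\[
t_j\geq(1-\eta)u_j\ \text{ for all }j,\qquad\Psi(t)\leq(1+\eta)\beta(A',w_u).
\]
Here we use that $\beta(A',w_u)>0$. Choose finitely many $u$ whose neighborhoods cover the set. For one large $m$ and each of these $u$, choose a basis of $H^0(X',mA')$ whose total divisor $G_u$ satisfies
\[
w_u(G_u)\geq(1-\eta)\,m\,h^0(mA')\,\beta(A',w_u).
\]
If $t/|t|$ lies in the neighborhood of $u$, then $\lambda_{G_u,v}(P)\geq(1-\eta)|t|\,w_u(G_u)-O(1)$ by \eqref{eq:localheight}. Hence
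\[
\max_u\lambda_{G_u,v}(P)\geq\frac{(1-\eta)^2}{1+\eta}\,m\,h^0(mA')\,\Psi(t(P,v))-O(1),
\]
and this is trivially true when $t=0$. Sum over $v$, apply Theorem \ref{thm:sub} to $mA'$, and take $\eta$ small. We obtain \eqref{eq:main}, with $\eps/2$ in place of $\eps$ and an added $O(1)$, outside a proper closed subset. Since $A$ is big, Northcott's theorem removes the $O(1)$ after that subset is enlarged.

(b) For all but finitely many curves $C\subset X$, the strict transform is birational to $C$ and not contained in $B$. For a point $p$ on the normalization of such a curve, $w_p(Y_i)=\ord_pY_i$, and hence $\psi(p)\leq\beta(A',w_p)$. Embedding $\kbar$ in $\bC$, we see from Theorem \ref{thm:geo} that only finitely many curves are exceptional.

Fix $K'$, $S$, and $\eps$. By (a), it suffices to show that each irreducible curve $C\not\subset Z_\psi$ contains only finitely many points violating \eqref{eq:main}. Let $p_1,\ldots,p_r$ be the points of its normalization lying over $\bigcup Y_i$, together with two further points, at which $\psi$ vanishes. Number them by decreasing $\psi(p_j)$, so that $\psi(p_1)\geq\psi(p_2)\geq0$. We may assume that $C$ and the $p_j$ are defined over $K'$. At each place, a point $P$ is close to at most one $p_j$. So on $C$ the left side of \eqref{eq:main} equals
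\begin{equation}\label{eq:oncurve}
\sum_j\psi(p_j)\,m_{p_j,S}(P)+O(1).
\end{equation}
This is at most
\[
\big(\psi(p_1)-\psi(p_2)\big)m_{p_1,S}(P)+\psi(p_2)\sum_jm_{p_j,S}(P)+O(1).
\]
Let $h$ be the height attached to $p_1$, and let $\eta>0$. If $C$ has positive genus, Theorem \ref{thm:roth} bounds this expression by $\eta h(P)+O(1)$. If $C$ is rational, the same theorem and the inequality $m_{p_1,S}\leq h+O(1)$ bound it by $(\psi(p_1)+\psi(p_2)+\eta)h(P)+O(1)$. Since $C\not\subset Z_\psi$, in both cases it is at most $(A\cdot C+\eta)h(P)+O(1)$. On the other hand, $A\cdot C>0$ and $h_A(P)\geq(A\cdot C-\eta)h(P)-O(1)$. For small $\eta$, the points violating \eqref{eq:main} therefore have bounded height, and they are finite in number.

(c) Let $C$ be exceptional. Over a suitable $K'$, identify its normalization with $\bP^1$ so that $p=0$ and $p'=\infty$. Let $S$ consist of the places above $2$ and $\infty$, and let $P$ be the image of $2^k$. By \eqref{eq:oncurve}, the left side of \eqref{eq:main} is $(\psi(p)+\psi(p'))k\log2+O(1)$, while $h_A(P)=(A\cdot C)k\log2+O(1)$. So for small $\eps$ the inequality fails for all large $k$.
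\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
Plane curves in general position intersect properly, and $\beta(\cO(1),D_i)=1/(3d_i)$. Apply Remark \ref{rem:WX} and Theorem \ref{thm:main}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nev}]
Theorem \ref{thm:geo} shows as before that $Z_\psi$ is a proper closed set. For Zariski dense $f$, Theorem \ref{thm:sub} holds with the sum over $S$ replaced by the mean over the circle of radius $r$ and $h_L$ replaced by $T_{f,L}(r)$, for $r$ outside a set of finite measure (\cite{Voj97}; see \cite[Theorem 2.1]{WX25}). The other estimates in the proof of (a) are pointwise, so that proof applies to the lift of $f$ to $X'$.

Otherwise $f$ lifts to the normalization of a curve $C\not\subset Z_\psi$. The analogue of Theorem \ref{thm:roth}, with the same constants $c$, is Nevanlinna's Second Main Theorem for maps to a compact Riemann surface. The estimate of \eqref{eq:oncurve} then bounds the integral by $(1+\eps/2)T_{f,A}(r)+O(1)$. Since $T_{f,A}(r)\to\infty$, the result follows.
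\end{proof}

\section{Examples}\label{sec:ex}

In both examples $X=\bP^2$ and $A$ is a line. Thus $\beta(A,D)=1/(3\deg D)$ for a divisor $D$, and $\beta(A,Q)=2/3$ for a point $Q$.

\begin{example}\label{ex:theta}
Let $L=\{x=0\}$, $L'=\{z=0\}$, and $Q=[0:0:1]$. For the pair $mL\supset Q$ we have $\theta=m$. Over $\bQ$, use the function of Theorem \ref{thm:adm}(ii) for this pair at the place $\infty$, but with a number $\theta'$ in place of $\theta$. At the place $2$ use $\frac13\lambda_{L',2}$.

Fix a nonzero integer $a$ and let $P=[a:1:2^k]$, with $k\to\infty$. Each of $\lambda_{L,\infty}(P)$, $\lambda_{Q,\infty}(P)$, and $\lambda_{L',2}(P)$ equals $h(P)+O(1)$. The sum over the two places is therefore
\[
\Big(\frac43-\frac{\theta'}{3m}\Big)h(P)+O(1).
\]
As $a$ varies, the lines containing these sequences are Zariski dense. So $\theta$ cannot be replaced by any smaller number here. In particular, taking $\theta'=1$ and $m\geq2$ shows that Theorem \ref{thm:HLX} becomes false if regularity is simply omitted. Taking $\theta'=m$ shows that the constant $1$ in \eqref{eq:main} cannot be lowered.
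\end{example}

\begin{example}\label{ex:conic}
Let $D$ be a nonsingular conic and $Q\in D$. Theorem \ref{thm:HLX} uses the function $y_1/6+y_2/2$ for the chain $D\supset Q$. We claim that
\[
\psi(y_1,y_2)=\min\Big\{\frac{y_1+y_2}{3},\ \frac{y_1}{6}+\frac{2y_2}{3}\Big\}
\]
is admissible. It is strictly larger whenever $y_1>y_2>0$.

Let $L$ be the tangent line at $Q$, and let $w$ be a valuation with $w(D)=y_1$ and $w(Q)=y_2$. Then $w(L)\geq\min\{y_1,2y_2\}$. If $y_1\leq2y_2$, the regular chain $L\supset Q$ gives $\beta(A,w)\geq(y_1+y_2)/3$. If $y_1\geq2y_2$, the properly intersecting divisors $D$ and $L$ give $\beta(A,w)\geq y_1/6+2y_2/3$.
\end{example}

\end{document}
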